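\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\cO{\mathcal O}
\def\dist{\operatorname{dist}}

\begin{document}
\title[Weakly coupled Schr\"odinger systems in convex domains]{Synchronization and uniqueness of positive solutions to weakly coupled Schr\"odinger systems in symmetric convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the positive solutions of
\begin{equation*}
\begin{cases}
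-\Delta u_1=\mu_1u_1^{p}+\beta u_1^{\frac{p-1}{2}}u_2^{\frac{p+1}{2}}\ \text{ in }\Omega,\\
-\Delta u_2=\mu_2u_2^{p}+\beta u_2^{\frac{p-1}{2}}u_1^{\frac{p+1}{2}}\ \text{ in }\Omega,\\
u_1=u_2=0\ \text{ on }\partial\Omega,
\end{cases}
\end{equation*}
for every odd integer $p\geq3$ and all $\mu_1,\mu_2,\beta>0$, when $\Omega\subset\R^2$ is bounded, convex and invariant under some nontrivial rotation. Both components are multiples of the solution of the Lane--Emden equation. In particular, the positive solution is unique for odd $p>1+2\beta/\min\{\mu_1,\mu_2\}$, and for $p=3$ the analogue of Sirakov's uniqueness conjecture holds in these domains. Synchronization extends to all homogeneous polynomial gradient systems with nonnegative coefficients, with any number of components, and to centrally symmetric convex domains in every dimension. We also obtain uniqueness for the Lane--Emden system with integer exponents in such domains.
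\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the classification of the solutions to the system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=\mu_1u_1^{p}+\beta u_1^{\frac{p-1}{2}}u_2^{\frac{p+1}{2}}\ \text{ in }\Omega,\\
-\Delta u_2=\mu_2u_2^{p}+\beta u_2^{\frac{p-1}{2}}u_1^{\frac{p+1}{2}}\ \text{ in }\Omega,\\
u_1,u_2>0\ \text{ in }\Omega;\quad u_1=u_2=0\ \text{ on }\partial\Omega,
\end{cases}
\end{equation}
where $p>1$, $\mu_1\geq\mu_2>0$, $\beta>0$ and $\Omega$ is a bounded convex domain. The cubic case $p=3$ is the standard model for two attractive condensates or optical modes. All solutions are understood to be in $C^2(\Omega)\cap C(\overline\Omega)$. If $u_p$ solves the Lane--Emden equation
\begin{equation}\label{LE}
-\Delta u=u^p,\quad u>0\ \text{ in }\Omega;\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
and $k,l>0$ satisfy
\begin{equation}\label{alg}
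\mu_1k^{p-1}+\beta k^{\frac{p-3}{2}}l^{\frac{p+1}{2}}=1=\mu_2l^{p-1}+\beta l^{\frac{p-3}{2}}k^{\frac{p+1}{2}},
\end{equation}
then $(ku_p,lu_p)$ solves \eqref{sys}. Such solutions are called \emph{synchronized}. The question is whether there are any others.

Our starting point is the work of Chen--Zhao \cite{CZ}. They described the concentration of solutions of \eqref{sys} in dimension two as $p\to\infty$, as a step towards uniqueness in convex domains. For the single equation, uniqueness in convex domains was conjectured by Dancer \cite{Da}. In the plane it was proved for least energy solutions by Lin \cite{Lin}, and for large $p$ in \cite{DGIP,GILY}. Very recently, Chen--Luo--Peng--Zhong--Zhou \cite{CLPZZ} (for smooth domains) and Bartolucci--Cosentino--Dutta--Thizy \cite{BCDT} obtained the following result.

\begin{Theorem}\label{thA}
If $\Omega\subset\R^2$ is a bounded convex domain and $p>1$, then \eqref{LE} has exactly one solution $u_p$.
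\end{Theorem}

Theorem \ref{thA} does not say that solutions of the system are synchronized, and its proof is an index count for a single equation. For the cubic system with equal frequencies, an integration by parts gives synchronization in any domain when $\beta>\mu_1$; see Wei--Yao \cite{WY}. The weak coupling range $0<\beta<\mu_2$ is much harder. In the whole space, where positive solutions are radial, it is the subject of a conjecture of Sirakov \cite{Si}, which was settled only recently by Chen--Liu--Wei--Yang \cite{CLWY}. For cubic systems with several components, Byeon--Heo--Wang \cite{BHW} proved synchronization when the coupling matrix has exactly one positive eigenvalue. They also constructed domains on which it fails for other matrices. So in the weak coupling range the shape of the domain matters. To our knowledge, the full range has not been treated in any non-radial domain.

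Here we treat all couplings in the domains $\Omega\subset\R^n$ that satisfy
\begin{equation}\tag{S}\label{S}
\parbox{0.84\textwidth}{$\Omega$ is bounded and convex, and $0$ is the only vector fixed by all elements of the group $\Gamma:=\{R\in O(n):R\Omega=\Omega\}$.}
\end{equation}
This includes every bounded convex domain with $\Omega=-\Omega$, such as ellipsoids and boxes, and also regular polygons and simplices. In the plane, the condition on $\Gamma$ says that $\Omega$ is invariant under some nontrivial rotation. Neither smoothness nor a hyperplane of symmetry is required.

\begin{theorem}\label{th1}
Let $\Omega\subset\R^2$ satisfy \eqref{S} and let $p\geq3$ be an odd integer. Then for all $\mu_1\geq\mu_2>0$ and $\beta>0$, the solutions of \eqref{sys} are exactly the pairs $(ku_p,lu_p)$ with $k,l>0$ satisfying \eqref{alg}. Moreover:
\begin{itemize}
\item[(1)] Let $p=3$. If $\beta\notin[\mu_2,\mu_1]$, then \eqref{sys} has exactly one solution. If $\beta\in[\mu_2,\mu_1]$, it has none, unless $\mu_1=\mu_2=\beta$.
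\item[(2)] Let $p\geq5$. Then \eqref{sys} has at least one and at most three solutions, and exactly one if $\beta\leq\frac{p-1}{2}\mu_2$. This bound is sharp: if $\mu_1=\mu_2$ and $\beta>\frac{p-1}{2}\mu_2$, there are exactly three.
\end{itemize}
\end{theorem}

Neither the dimension nor the number of components matters for synchronization. Let $\mathcal P_d$ be the set of homogeneous polynomials of degree $d$ in $m$ variables with nonnegative coefficients.

\begin{theorem}\label{th2}
Let $\Omega\subset\R^n$ satisfy \eqref{S}, let $\lambda\geq0$, let $p\geq2$ be an integer and $F\in\mathcal P_{p+1}$. If $u=(u_1,\dots,u_m)$ solves
\begin{equation}\label{grad}
-\Delta u_k+\lambda u_k=\partial_kF(u),\quad u_k>0\ \text{ in }\Omega;\qquad u_k=0\ \text{ on }\partial\Omega
\end{equation}
for $1\leq k\leq m$, then $u=cw$. Here $c\in(0,\infty)^m$ satisfies $\nabla F(c)=c$, and $w$ is the unique positive solution of $-\Delta w+\lambda w=w^p$ in $\Omega$ with $w=0$ on $\partial\Omega$.
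\end{theorem}

In particular, the cubic system $-\Delta u_k+\lambda u_k=\sum_ja_{kj}u_j^2u_k$ is synchronized in these domains for every symmetric matrix with $a_{kj}\geq0$, whatever its spectrum. Both theorems follow from a result on Hamiltonian systems.

\begin{theorem}\label{th3}
Let $\Omega\subset\R^n$ satisfy \eqref{S}, let $\lambda\geq0$, and let $F_i\in\mathcal P_{d_i}$ with $d_i\geq2$, $i=1,2$. Let $(u,v)$ and $(\tilde u,\tilde v)$ be two solutions, possibly equal, of
\begin{equation}\label{ham}
\begin{cases}
-\Delta u_k+\lambda u_k=\partial_kF_2(v),\quad -\Delta v_k+\lambda v_k=\partial_kF_1(u)\ \text{ in }\Omega,\\
u_k,v_k>0\ \text{ in }\Omega;\quad u_k=v_k=0\ \text{ on }\partial\Omega,\qquad 1\leq k\leq m.
\end{cases}
\end{equation}
Then $u_k/\tilde u_l$ and $v_k/\tilde v_l$ are constant in $\Omega$ for all $k,l$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\Omega\subset\R^n$ satisfy \eqref{S} and let $p,q\geq1$ be integers with $pq>1$. Then the Lane--Emden system $-\Delta u=v^p$, $-\Delta v=u^q$ has at most one positive solution with $u=v=0$ on $\partial\Omega$.
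\end{corollary}

\begin{remark}\
\begin{itemize}
\item[(1)] The proof uses no blow-up analysis and no energy bound. We write the Green function as the time integral of the heat kernel and iterate the integral form of \eqref{ham}. This turns a solution into a probability measure on labellings of an infinite tree. Each vertex carries a position in $\Omega$, and each edge carries a time and a component index. The weight of the positions and times does not involve the indices. It is log-concave in the positions, and on a finite graph its integral over the positions is log-concave in the logarithms of the times. From these two facts we deduce that positions and times are independent of the indices, which is synchronization.

\item[(2)] Several ideas are borrowed. The correspondence between solutions of nonlinear recursions and Markov fields on trees is classical; see Zachary \cite{Za}. Proving uniqueness of invariant Gibbs measures for convex interactions by coupling two Langevin dynamics is due to Funaki--Spohn \cite{FS}. The concavity in the times is a form of the (B)-inequality of Cordero-Erausquin--Fradelizi--Maurey \cite{CFM}; see \cite{BC} for general symmetry groups and \cite{ENT} for its use with Gaussian mixtures. The approximation of a field on a tree by finite graphs follows Bowen \cite{Bo}.

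\item[(3)] We do not solve the uniqueness problem for \eqref{sys} in full. The tree requires a polynomial nonlinearity, which for \eqref{sys} means that $p$ is odd. The symmetry in \eqref{S} is essential to our proof of Lemma \ref{lemB}. Other exponents and general convex domains are not covered.
\end{itemize}
\end{remark}

Section \ref{sec2} contains the concavity and the estimates on finite graphs. In Section \ref{sec3} we attach a Gibbs field to each solution. In Section \ref{sec4} we prove that Gibbs fields are unique, and in Section \ref{sec5} we deduce Theorems \ref{th1}--\ref{th3}.

\textbf{Notations}. From now on $\Omega$ satisfies \eqref{S} and $\lambda\geq0$. Constants $C,c>0$ depend only on $\Omega$ and $\lambda$, unless a subscript says otherwise. We write $\cO:=\Omega\times\Omega$, $X=(x,y)\in\cO$ and $\lambda_*:=\lambda+\lambda_1(\Omega)$, where $\lambda_1(\Omega)$ is the first Dirichlet eigenvalue. The variables $s\in\R$ and $t>0$ are always related by $t=e^s$. The group $\Gamma$ acts diagonally on $(\R^n)^j$, and an \emph{invariant} function is a $\Gamma$-invariant one.

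\section{Concavity and uniform estimates on finite graphs}\label{sec2}

By \eqref{S}, the barycenter of every $\Gamma$-orbit in $(\R^n)^j$ is the origin. Hence $0\in\Omega$, and every invariant log-concave function $H$ on $\cO$ is maximal at $0$. Consequently,
\begin{equation}\label{ray}
H(\theta X)\geq H(X)\qquad\text{for }X\in\cO,\ 0\leq\theta\leq1.
\end{equation}
We will use Pr\'ekopa's theorem \cite{Pr}, which says that marginals of log-concave functions are log-concave.

Let $h_t(x,y)$ be the Dirichlet heat kernel of $\Omega$, and define
\[
K_s(X):=te^{-\lambda t}h_t(x,y),\qquad \Phi_s:=-\log K_s,\qquad b_s:=\partial_s\log K_s.
\]
These functions are smooth on $\R\times\cO$, and $G:=\int_\R K_s\,ds$ is the Green function of $-\Delta+\lambda$. If $\mathsf B$ is a standard Brownian bridge in $\R^n$, then
\begin{equation}\label{bridge}
h_t=(4\pi t)^{-n/2}e^{-a_t-W_t},\qquad a_t(X):=\frac{|x-y|^2}{4t},
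\end{equation}
where
\[
e^{-W_t(X)}=\P\big\{(1-r)x+ry+\sqrt{2t}\,\mathsf B_r\in\Omega\ \text{ for all }r\in[0,1]\big\}.
\]
Almost surely, a bridge that touches the boundary of a convex domain leaves its closure. So this probability is the decreasing limit of those in which the constraint is imposed only for $r\in2^{-j}\mathbb Z$.

\begin{Lemma}\label{lemK}\
\begin{itemize}
\item[(1)] $W_t$ is nonnegative, convex and invariant on $\cO$, and nondecreasing in $t$. Moreover, $W_t\leq C(1+t)$ on $\frac12\cO$.
\item[(2)] We have $K_s(x,y)\leq C_s\dist(x,\partial\Omega)$ and $\int_\cO K_s\,dX\leq|\Omega|te^{-\lambda_*t}$. For each $X\in\cO$, $t^{-1}e^{\lambda_*t}K_s(X)$ has a positive limit as $t\to\infty$.
\item[(3)] We have $K_s+|\partial_sK_s|\leq C_L$ for $|s|\leq L$, and $\int_\R\int_\cO b_s^2K_s\,dX\,ds<\infty$.
\end{itemize}
\end{Lemma}

\begin{proof}
(1) For fixed $t$ the constraint is convex in $(X,\mathsf B)$, so convexity follows from Pr\'ekopa's theorem and the dyadic approximation. Since $\Omega$ is convex, the event shrinks as $t$ grows. If $X\in\frac12\cO$, it contains the event $\{\sup_r|\mathsf B_r|<ct^{-1/2}\}$, whose probability is at least $e^{-C(1+t)}$.

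(2) For the first bound, compare $h_t$ with the heat kernel of a half-space supporting $\Omega$ at a boundary point nearest to $x$. The other two assertions follow from the eigenfunction expansion.

(3) We use the Gaussian bounds for time derivatives of the heat kernel when $t\leq1$ (see \cite[Section 6.5]{Ou}), and the eigenfunction expansion when $t\geq1$. They give
\[
K_s+|\partial_sK_s|+|\partial_s^2K_s|\leq Ct^{1-n/2}e^{-c|x-y|^2/t-ct}.
\]
This proves the first bound. By Taylor's formula, a positive $\phi\in C^2([-1,1])$ satisfies $\phi'(0)^2\leq4\phi(0)\max(\phi+|\phi''|)$. Hence $b_s^2K_s=(\partial_sK_s)^2/K_s$ obeys a bound of the same form, which is integrable on $\R\times\cO$.
\end{proof}

The next lemma is the form of the (B)-inequality that we need. The proof is that of \cite{CFM}.

\begin{Lemma}\label{lemB}
Let a compact group act orthogonally on $\R^M$ with no nonzero fixed vector. Let $D\neq\emptyset$ be a bounded convex open set and $Q_1,\dots,Q_J$ nonnegative quadratic forms, all preserved by the group. Then
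\[
(s_1,\dots,s_J)\mapsto\log\int_D\exp\Big(-\sum_je^{-s_j}Q_j(z)\Big)dz
\]
is concave on $\R^J$.
\end{Lemma}

\begin{proof}
Concavity passes to pointwise limits. So we may replace $1_D$ by its convolution $e^{-V}$ with a narrow Gaussian; here $V$ is smooth, convex and preserved by the group. We may also add the form $Q_0=\varepsilon|z|^2$.

Fix a point $(s_j)$ and a direction $(c_j)$. After a linear change of variables, $e^{-s_j}Q_j(z)=\frac12M_jz\cdot z$ with $M_j\geq0$ and $\sum_jM_j=I$. The group still acts orthogonally. Let $\nu$ be the probability measure proportional to $e^{-|z|^2/2-V}dz$, and put $g:=\frac12\sum_jc_jM_jz\cdot z$. The second derivative in the given direction is
\begin{equation}\label{second}
\operatorname{Var}_\nu g-\frac12\sum_jc_j^2\int M_jz\cdot z\,d\nu.
\end{equation}

Let $\mathcal L:=\Delta-(z+\nabla V)\cdot\nabla$. Take $\varphi\in C_c^\infty(\R^M)$ preserved by the group, and put $\zeta:=\nabla\varphi$. Then $\int\zeta\,d\nu$ is a fixed vector, so it vanishes. Since $V$ is convex, the Brascamp--Lieb inequality $\operatorname{Var}_\nu f\leq\int|\nabla f|^2d\nu$ holds \cite{BL}, and therefore $\int|D\zeta|^2d\nu\geq\int|\zeta|^2d\nu$. Integrating by parts, we obtain
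\begin{align*}
\int\big(-2g\mathcal L\varphi-(\mathcal L\varphi)^2\big)d\nu
&=\int\big(2\nabla g\cdot\zeta-|D\zeta|^2-|\zeta|^2-D^2V\zeta\cdot\zeta\big)d\nu\\
&\leq\sum_j\int\big(2c_jM_jz\cdot\zeta-2M_j\zeta\cdot\zeta\big)d\nu\\
&\leq\frac12\sum_jc_j^2\int M_jz\cdot z\,d\nu.
\end{align*}
The space $\mathcal LC_c^\infty(\R^M)$ is dense in the mean-zero subspace of $L^2(\nu)$; see \cite{CFM}. Averaging over the group, we can let $-\mathcal L\varphi\to g-\int g\,d\nu$ with $\varphi$ as above. The left-hand side then tends to $\operatorname{Var}_\nu g$, so \eqref{second} is nonpositive.
\end{proof}

Now let $(\mathcal V,\mathcal E)$ be a finite graph without loops; multiple edges are allowed. For $x\in\Omega^{\mathcal V}$, let $X_e\in\cO$ be the pair of values of $x$ at the ends of the edge $e$. For $s\in\R^{\mathcal E}$, define
\[
Z(s):=\int_{\Omega^{\mathcal V}}\prod_{e}K_{s_e}(X_e)\,dx,\qquad d\nu_s:=\frac1{Z(s)}\prod_eK_{s_e}(X_e)\,dx.
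\]
We write $\nu_s[\,\cdot\,]$ for the expectation.

\begin{Proposition}\label{propZ}
The function $\log Z$ is concave. Consequently, for all $s,s'\in\R^{\mathcal E}$,
\begin{equation}\label{monofin}
\sum_e(s_e-s_e')\Big(\nu_s\big[b_{s_e}(X_e)\big]-\nu_{s'}\big[b_{s_e'}(X_e)\big]\Big)\leq0.
\end{equation}
\end{Proposition}

\begin{proof}
Replace each heat kernel by its $j$-th dyadic approximation. This amounts to subdividing $e$ into $2^j$ edges, each carrying the free heat kernel at time $2^{-j}t_e$, and integrating the new vertices over $\Omega$. The resulting partition function has the form
\[
\mathrm{const}\cdot\prod_e\exp\big((1-2^{j-1}n)s_e-\lambda e^{s_e}\big)\int_{\Omega^{\mathcal V'}}\exp\Big(-\sum_ee^{-s_e}Q_e(z)\Big)dz,
\]
where $\mathcal V'$ is the new vertex set and the $Q_e$ are nonnegative invariant quadratic forms. It is log-concave by Lemma \ref{lemB} and $\lambda\geq0$. Letting $j\to\infty$ gives the first assertion. By Lemma \ref{lemK}(3) we have $\partial_{s_e}\log Z=\nu_s[b_{s_e}(X_e)]$, and \eqref{monofin} follows.
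\end{proof}

The following estimates depend neither on the graph nor on the times of the other edges. Put $\cO_\delta:=\cO\setminus(1-\delta)\cO$ for $0<\delta<1$.

\begin{Lemma}\label{lemE}
Fix an edge $e$, and write $t=t_e$, $X=X_e$, $\Phi=\Phi_{s_e}$ and $b=b_{s_e}$. Then
\begin{gather}
\nu_s\{X\in\cO_\delta\}\leq2n\delta,\qquad \nu_s\big[|\nabla\Phi(X)|\big]\leq C(t^{-1/2}+t),\label{E1}\\
\nu_s\big[|b(X)|\big]\leq C(1+t),\label{E2}\\
\nu_s\big[|b(X)|1_{\cO_\delta}(X)\big]\leq C_L\delta\qquad\text{if }|s_e|\leq L.\label{E3}
\end{gather}
\end{Lemma}

\begin{proof}
By Pr\'ekopa's theorem, $X$ has density $K_{s_e}H$, where $H$ is positive, bounded, invariant and log-concave. A change of variables and \eqref{ray} give
\[
1\geq\nu_s\{X\in(1-\delta)\cO\}\geq(1-\delta)^{2n}\nu_s\big[e^{\Phi(X)-\Phi((1-\delta)X)}\big].
\]
The exponent is nonnegative, which proves the first bound in \eqref{E1}. Letting $\delta\to0$ and using Fatou's lemma, we also get
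\begin{equation}\label{virial}
\nu_s[2a_t+X\cdot\nabla W_t]=\nu_s[X\cdot\nabla\Phi]\leq2n,
\end{equation}
where $a_t\geq0$ and $X\cdot\nabla W_t\geq0$. For $Y\in\frac12\cO$, Lemma \ref{lemK}(1) yields
\[
Y\cdot\nabla W_t(X)\leq W_t(Y)+X\cdot\nabla W_t(X)\leq C(1+t)+X\cdot\nabla W_t(X).
\]
Thus $|\nabla W_t|\leq C(1+t+X\cdot\nabla W_t)$. Since $|\nabla a_t|^2=2a_t/t$, the second bound in \eqref{E1} follows from \eqref{virial}.

By \eqref{bridge} and $\partial_tW_t\geq0$, we have $b\leq1+a_t$, so $\nu_s[b^+]\leq1+n$. Lemma \ref{lemK}(1) also gives $K_{s_e+1}(X/2)\geq e^{-C(1+t)}K_{s_e}(X)$. Hence, by the concavity of $\log Z$ in $s_e$ and \eqref{ray},
\[
\nu_s[b]\geq\log\int_\cO K_{s_e+1}H\,dX\geq\log\Big(2^{-2n}\int_\cO K_{s_e+1}(X/2)H(X)\,dX\Big)\geq-C(1+t).
\]
This proves \eqref{E2}.

Finally, let $|s_e|\leq L$. Then $|b|K_{s_e}\leq C_L$ on $\cO$ and $K_{s_e}\geq1/C_L$ on $\frac12\cO$. So the left-hand side of \eqref{E3} is at most $C_L\int_{\cO_\delta}H/\int_{\frac12\cO}H$. Since $\int_{\theta\cO}H\geq\theta^{2n}\int_\cO H$ for $0<\theta<1$ by \eqref{ray}, we obtain \eqref{E3}.
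\end{proof}

\section{Gibbs fields on a tree}\label{sec3}

Fix $d_1,d_2\geq2$. Let $\Lambda=\Lambda_1*\Lambda_2$ be the free product of two cyclic groups of orders $d_1$ and $d_2$. Let $\mathbb T$ be the tree whose edges are the elements $g\in\Lambda$ and whose vertices of \emph{class} $i$ are the cosets $g\Lambda_i$. The edge $g$ joins $g\Lambda_1$ to $g\Lambda_2$, so vertices of class $i$ have degree $d_i$. We denote the identity edge by $o$ and its ends by $o_1,o_2$. The group $\Lambda$ acts on $\mathbb T$ by left multiplication, transitively on the edges. The subgroup $\Lambda_i$ fixes $o_i$ and permutes the edges at $o_i$ cyclically.

A \emph{field} is a random labelling of the edges, or of the vertices, of $\mathbb T$ by points of a Polish space. A collection of fields is \emph{stationary} if its joint law is preserved by $\Lambda$. For a vertex field $x$ and an edge $e$, we let $X_e$ be the pair of values at the ends of $e$, with the end of class $1$ first.

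Let $(\eta,\xi)$ and $(\eta,\xi')$ be stationary, with the same law of $\eta$. A \emph{coupling over $\eta$} is a stationary triple $(\eta,\xi,\xi')$ with these two marginals. Making $\xi$ and $\xi'$ conditionally independent given $\eta$ produces one. The set of their laws is tight and weakly closed. Hence the expectation of any nonnegative continuous cost attains its minimum on this set.

\begin{definition}
Let $(\omega,s,x)$ be stationary, where $\omega$ is an arbitrary edge field (the environment), $s$ is a real edge field and $x$ is a vertex field with values in $\Omega$. We consider two properties.
\begin{itemize}
\item[$(\mathcal P)$] Given $\omega$, $s$ and the positions of all other vertices, $x_v$ has the density $\rho_v$ proportional to $\prod_{e\ni v}K_{s_e}(X_e)$. Moreover, $\E|\nabla\Phi_{s_o}(X_o)|<\infty$.
\item[$(\mathcal T)$] Given $\omega$ and $x$, the variables $s_e$ are independent, with densities $s\mapsto K_s(X_e)/G(X_e)$. Moreover, $(s_o,X_o)$ has a density $K_s(X)H(X)$ with $H$ bounded.
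\end{itemize}
If both hold, we call $(\omega,s,x)$ a Gibbs field.
\end{definition}

No two vertices of the same class are adjacent. So under $(\mathcal P)$, the positions in one class are conditionally independent given $\omega$, $s$ and the positions in the other class. Under $(\mathcal T)$, Lemma \ref{lemK} gives
\begin{equation}\label{mom}
\E\,t_o^{\,r}<\infty\ \ (r>-1),\qquad \E\,e^{\theta t_o}<\infty\ \ (\theta<\lambda_*),\qquad \E\,b_{s_o}(X_o)^2<\infty.
\end{equation}
The integrability condition in $(\mathcal P)$ then follows from \eqref{E1} for the graph with one edge and from Lemma \ref{lemK}(2).

\begin{Proposition}\label{propG}
Let $(u,v)$ solve \eqref{ham}, and put $f^1_k:=\partial_kF_1(u)$ and $f^2_k:=\partial_kF_2(v)$. There is a Gibbs field $(\kappa,s,x)$ with $\kappa_e\in\{1,\dots,m\}$ such that $(\kappa_o,X_o)$ has density proportional to
\begin{equation}\label{edge}
(k,x,y)\mapsto f^1_k(x)\,G(x,y)\,f^2_k(y).
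\end{equation}
\end{Proposition}

\begin{proof}
Write $F_i(z)=\frac1{d_i}\sum A^i_{k_1\dots k_{d_i}}z_{k_1}\cdots z_{k_{d_i}}$ with symmetric tensors $A^i\geq0$. The functions $f^i_k$ are bounded, and the Green representation formula gives $u_k=\int_\Omega G(\cdot,y)f^2_k(y)dy$ and $v_k=\int_\Omega G(\cdot,y)f^1_k(y)dy$. In particular no $\partial_kF_i$ is the zero polynomial, so $f^i_k>0$ in $\Omega$. Substituting these formulas into the definition of $f^i_k$, we get
\begin{equation}\label{rec}
f^i_k(x)=\sum_{k_2,\dots,k_{d_i}}A^i_{kk_2\dots k_{d_i}}\prod_{j=2}^{d_i}\int_\R\int_\Omega K_s(x,y)f^{3-i}_{k_j}(y)\,dy\,ds.
\end{equation}

Call a finite subtree $T$ \emph{full} if it has an edge and each of its vertices either is a leaf or has all its neighbours in $T$. On the labels of a full subtree, consider the density
\begin{equation}\label{dens}
\frac1{Z_0}\prod_{e\in T}K_{s_e}(X_e)\prod_{w\text{ inner}}A^{i(w)}_{(\kappa_e)_{e\ni w}}\prod_{w\text{ leaf}}f^{i(w)}_{\kappa_{e(w)}}(x_w).
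\end{equation}
Here $i(w)$ is the class of the vertex $w$, $e(w)$ is the edge of $T$ at the leaf $w$, and $Z_0$ is the total mass of \eqref{edge}.

By \eqref{rec}, adding all missing edges at a leaf and integrating out their labels returns \eqref{dens}. So these are consistent probability densities, and Kolmogorov's theorem gives a law for $(\kappa,s,x)$ on $\mathbb T$. It is stationary because \eqref{dens} does not refer to a root. The conditional laws in $(\mathcal P)$ and $(\mathcal T)$ can be read off from \eqref{dens} on every large full subtree, and hence hold on $\mathbb T$. The case $T=\{o\}$ gives \eqref{edge} and the boundedness of $H$.
\end{proof}

Large balls in $\mathbb T$ have, in general, a fixed proportion of their vertices on the boundary. We therefore approximate $\mathbb T$ by graphs with no boundary. A \emph{finite model} is a finite set $\mathcal E$ with a right action of $\Lambda$ in which $\Lambda_1$ and $\Lambda_2$ act freely. It is the edge set of a bipartite graph whose vertices of class $i$ are the $\Lambda_i$-orbits. For each $e\in\mathcal E$, the map $g\mapsto eg$ is a covering of this graph by $\mathbb T$. Take labels on the graph, possibly random, and pull them back with $e$ chosen uniformly and independently. This gives a stationary field, which we call their \emph{lift}.

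\begin{Lemma}\label{lemF}
Let $\eta$ be a stationary edge field with values in a compact metric space. There is a sequence of finite models with edge labels whose lifts converge in law to $\eta$. Moreover, on any given finite subtree, all the coverings $g\mapsto eg$ are eventually injective.
\end{Lemma}

\begin{proof}
By uniform approximation and a diagonal argument, we may assume that the labels lie in a finite set. Fix $R$, and let $B\subset\Lambda$ be the set of products of at most $R$ elements of $\Lambda_1\cup\Lambda_2$. It suffices to approximate the law of $\eta|_B$.

Let $\pi_i$ be the law of $\eta|_{\Lambda_iB}$. It is preserved by $\Lambda_i$, and $\pi_1,\pi_2$ have the same marginal $\pi_0$ on $B$. These conditions are linear equations with integer coefficients. After an arbitrarily small change that preserves them, we may assume that $\pi_1,\pi_2$ take rational values. Choose $M$ so that all the numbers $M\pi_i(\xi)/d_i$ are integers.

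Let $\mathcal E_i$ be the set of triples $e=(\xi,j,h)$, where $\xi$ is a labelling of $\Lambda_iB$, $1\leq j\leq M\pi_i(\xi)/d_i$ and $h\in\Lambda_i$. The group $\Lambda_i$ acts freely on $\mathcal E_i$ by right multiplication on $h$. Define the \emph{type} of $e$ by $\tau_e(g):=\xi(hg)$ for $g\in B$. Each type $\tau$ occurs exactly $M\pi_0(\tau)$ times in $\mathcal E_i$. We identify $\mathcal E_1$ with $\mathcal E_2$ by a bijection that preserves types, and obtain a finite model $\mathcal E$.

By construction, $\tau_{eh}(g)=\tau_e(hg)$ whenever $h\in\Lambda_1\cup\Lambda_2$ and $g,hg\in B$. By induction, $\tau_e(g)=\tau_{eg}(1)$ for all $g\in B$. So if $e$ is given the label $\tau_e(1)$, the lift has law $\pi_0$ on $B$.

Finally, $\Lambda$ is virtually free, hence residually finite. Replace $\mathcal E$ by $\mathcal E\times\Lambda/N$, where $N$ is a normal subgroup of finite index that avoids a prescribed finite subset of $\Lambda\setminus\{1\}$. This leaves the law of the lift unchanged and gives the injectivity.
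\end{proof}

We will deform couplings by a diffusion. Let $O=\Omega$ or $O=\R$. Let $\rho$ be a smooth positive probability density on $O$, and let $\chi$ be a smooth function with $0<\chi\leq2$. If $O=\Omega$, assume that $\rho/\dist(\cdot,\partial\Omega)^2$ is bounded. Consider
\begin{equation}\label{sde}
dY_r=D_r\,dr+\sqrt2\,\chi(Y_r)\,dB_r,\qquad D_r:=\frac{\nabla(\chi^2\rho)}{\rho}(Y_r),
\end{equation}
where $B$ is a Brownian motion independent of the data $(Y_0,\rho,\chi)$. Below, $\rho$ and $\chi$ depend smoothly on finitely many labels.

\begin{Lemma}\label{lemD}\
\begin{itemize}
\item[(1)] If $Y_0$ has density $\rho$, then $Y_r$ exists in $O$ for all $r\geq0$ and has density $\rho$.
\item[(2)] Let $(Y_0,\rho,\chi)$ be random, with $Y_0$ having conditional density $\rho$ given $(\rho,\chi)$. Let $(Y_0',\rho',\chi')$ be a second such triple, and drive both equations by the same $B$, independent of both triples. Assume that $O=\Omega$ and $D_0,D_0'\in L^1$, or that $Y_0,Y_0',D_0,D_0'\in L^2$. Then
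\begin{multline*}
\frac d{dr}\Big|_{r=0^+}\frac12\E|Y_r-Y_r'|^2\\
=\E\big[(Y_0-Y_0')\cdot(D_0-D_0')\big]+(\dim O)\,\E\big(\chi(Y_0)-\chi'(Y_0')\big)^2.
\end{multline*}
\end{itemize}
\end{Lemma}

\begin{proof}
(1) The coefficients are locally Lipschitz, so there is a unique strong solution up to the exit time from $O$. It is the $\rho$-symmetric diffusion associated with the Dirichlet form $\int\chi^2|\nabla\phi|^2\rho$ with core $C_c^\infty(O)$. There are cut-off functions $\phi_j\uparrow1$ whose energy tends to $0$. This is clear for $O=\R$, and for $O=\Omega$ a cut-off at distance $1/j$ from $\partial\Omega$ has energy $O(1/j)$. A Dirichlet form with this property is recurrent, hence conservative \cite[Section 1.6]{FOT}. So the exit time is infinite and $\rho$ is preserved.

(2) By It\^o's formula,
\begin{multline*}
\tfrac12\E|Y_r-Y_r'|^2-\tfrac12\E|Y_0-Y_0'|^2\\
=\int_0^r\E\Big[(Y_q-Y_q')\cdot(D_q-D_q')+(\dim O)\big(\chi(Y_q)-\chi'(Y_q')\big)^2\Big]dq.
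\end{multline*}
The stochastic integral has mean zero, since its integrand is bounded in $L^2$. The expression in brackets is almost surely continuous at $q=0$. It is uniformly integrable, because by (1) the laws of $Y_q,Y_q',D_q,D_q'$ do not depend on $q$.
\end{proof}

\section{Uniqueness of Gibbs fields}\label{sec4}

We treat the positions and the times separately.

\subsection{The positions.}

\begin{Proposition}\label{propP}
If $(\omega,s,x)$ and $(\omega,s,x')$ satisfy $(\mathcal P)$, with the same law of $(\omega,s)$, then they have the same law.
\end{Proposition}

\begin{proof}
Put $z_v:=x_v-x_v'$, and choose a coupling over $(\omega,s)$ that minimizes $\E|z_{o_1}|^2+\E|z_{o_2}|^2$.

Fix $i\in\{1,2\}$. Attach independent Brownian motions to the vertices $v$ of class $i$, and use them to move $x_v$ and $x_v'$ by \eqref{sde}, with the densities $\rho_v,\rho_v'$ and $\chi=\chi'=1$. The condition at $\partial\Omega$ holds by Lemma \ref{lemK}(2) and $d_i\geq2$. By $(\mathcal P)$ and Lemma \ref{lemD}(1), at each time we again have a coupling over $(\omega,s)$ of the same two laws. So the derivative in Lemma \ref{lemD}(2) is nonnegative at $v=o_i$.

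The initial drift at $o_i$ is $-\sum_{e\ni o_i}\nabla_i\Phi_{s_e}(X_e)$, where $\nabla_i$ is the gradient in the $i$-th variable. By stationarity under $\Lambda_i$, the $d_i$ edges contribute equally. Hence
\[
\E\Big[z_{o_i}\cdot\big(\nabla_i\Phi_{s_o}(X_o)-\nabla_i\Phi_{s_o}(X_o')\big)\Big]\leq0,\qquad i=1,2.
\]
Adding these inequalities and using \eqref{bridge} and the convexity of $W_t$, we get
\[
\E\frac{|z_{o_1}-z_{o_2}|^2}{2t_o}\leq\E\Big[(X_o-X_o')\cdot\big(\nabla\Phi_{s_o}(X_o)-\nabla\Phi_{s_o}(X_o')\big)\Big]\leq0.
\]
Since $\mathbb T$ is connected, $z_v$ is almost surely equal to one vector $z$ for all $v$.

We claim that the set $\{x_v\}$ is almost surely dense in $\Omega$. Fix a ball $U\subset\Omega$. For $v$ of class $1$, consider the event that $v$ is the only vertex of its class with position in $U$. These infinitely many events are disjoint and have equal probability, so they are null. Since $\rho_{o_1}>0$, property $(\mathcal P)$ then shows that almost surely some vertex of class $1$ other than $o_1$ has its position in $U$. This proves the claim.

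As $x_v-z=x_v'\in\Omega$ for all $v$, we obtain $\overline\Omega-z\subset\overline\Omega$. Since $\Omega$ is bounded, $z=0$.
\end{proof}

\subsection{The times.}
Proposition \ref{propP} allows us to transfer \eqref{monofin} to the tree.

\begin{Lemma}\label{lemM}
Let $(s,s',x,x')$ be stationary. Assume that $(s',s,x)$ and $(s,s',x')$ satisfy $(\mathcal P)$, the first entry being the environment in each case. Assume also that $\E[\Psi(s_o)+\Psi(s_o')]<\infty$, where $\Psi(s):=t^{-3/4}+t^3$. Then
\begin{equation}\label{mono}
\E\Big[(s_o-s_o')\big(b_{s_o}(X_o)-b_{s_o'}(X_o')\big)\Big]\leq0.
\end{equation}
\end{Lemma}

\begin{proof}
Truncating a label to $[-L,L]$ increases $\Psi$ by at most $2$. We apply Lemma \ref{lemF} to the truncations of $(s,s')$ and take a diagonal sequence. This gives finite models with labels $(s^N,s'^N)$ whose lifts converge in law to $(s,s')$ and satisfy
\begin{equation}\label{unif}
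\sup_N\E\big[\Psi(s^N_o)+\Psi(s'^N_o)\big]<\infty.
\end{equation}
On the $N$-th model, sample positions $y^N$ from $\nu_{s^N}$ and $y'^N$ from $\nu_{s'^N}$. We use the same letters for the lifts, and write $Y_o^N,Y_o'^N$ for the pairs of positions on $o$. Dividing \eqref{monofin} by the number of edges, we obtain
\begin{equation}\label{monoN}
\E\big[(s^N_o-s'^N_o)b_{s^N_o}(Y^N_o)\big]\leq\E\big[(s^N_o-s'^N_o)b_{s'^N_o}(Y'^N_o)\big].
\end{equation}

By \eqref{E1} the positions are tight in $\Omega$. So, along a subsequence, $(s'^N,s^N,y^N)$ converges in law to a stationary triple $(s',s,y)$. We check that it satisfies $(\mathcal P)$. Let $\phi\in C_b(\Omega)$, and let $\psi$ be a bounded continuous function of finitely many labels other than $y_v$. The identity
\[
\E[\psi\,\phi(y_v)]=\E\Big[\psi\int_\Omega\phi\,\rho_v\Big]
\]
holds for the $N$-th lift once the coverings are injective on a large enough subtree. It passes to the limit, because $\int\phi\rho_v$ is a bounded continuous function of the labels adjacent to $v$. The integrability condition follows from \eqref{E1}, \eqref{unif} and Fatou's lemma. By Proposition \ref{propP}, $(s',s,y)$ has the same law as $(s',s,x)$.

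It remains to pass to the limit in \eqref{monoN}. The integrand on the left is a continuous function on $\R^2\times\cO$. By \eqref{E2}, the conditional mean of its absolute value, given $(s^N_o,s'^N_o)$, is at most $C|s^N_o-s'^N_o|(1+t^N_o)$. By \eqref{unif}, the event $\max\{|s^N_o|,|s'^N_o|\}>L$ therefore contributes $o(1)$ as $L\to\infty$, uniformly in $N$. On its complement, the event $Y^N_o\in\cO_\delta$ contributes at most $C_L\delta$ by \eqref{E3}. The remaining set is relatively compact in $\R^2\times\cO$.

Thus the integrands are uniformly integrable, and the left-hand side of \eqref{monoN} tends to $\E[(s_o-s_o')b_{s_o}(X_o)]$. The right-hand side is treated in the same way.
\end{proof}

\begin{Proposition}\label{propT}
Two Gibbs fields $(\omega,s,x)$ and $(\omega,s',x')$ with the same law of $\omega$ have the same law.
\end{Proposition}

\begin{proof}
Put $\sigma:=s_o-s_o'$, which is in $L^2$ by \eqref{mom}. Choose a coupling $(\omega,s,s')$ over $\omega$ that minimizes $\E\sigma^2$. By Proposition \ref{propP}, it suffices to prove $\sigma=0$.

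Given $(\omega,s,s')$, sample $x$ from its conditional law given $(\omega,s)$, and independently sample $x'$ from its conditional law given $(\omega,s')$. The five fields are jointly stationary. Since $x$ and $s'$ are conditionally independent given $(\omega,s)$, the triple $(s',s,x)$ satisfies $(\mathcal P)$. So does $(s,s',x')$. Writing $b:=b_{s_o}(X_o)$ and $b':=b_{s_o'}(X_o')$, we get from Lemma \ref{lemM} that
\begin{equation}\label{neg}
\E[\sigma(b-b')]\leq0.
\end{equation}

\textbf{Step 1.} We prove that $\E[\sigma\mid s_o,X_o]$ is a function of $X_o$ alone.

Let $\psi\in C_c^\infty(\R\times\cO)$ and let $|\varepsilon|$ be small. Attach independent Brownian motions to the edges, and keep $\omega,x,x'$ fixed. We move $s_e$ by \eqref{sde} with
\[
\rho(s)=K_s(X_e)/G(X_e),\qquad\chi(s)^2=1+\varepsilon\psi(s,X_e).
\]
We move $s_e'$ with $\rho'(s)=K_s(X_e')/G(X_e')$, $\chi'=1$ and the same Brownian motion. By $(\mathcal T)$ and Lemma \ref{lemD}(1), this produces couplings over $\omega$ of the same two laws. Minimality, \eqref{mom} and Lemma \ref{lemD}(2) give
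\[
\E[\sigma(b-b')]+\varepsilon\,\E\big[\sigma(\partial_s\psi+\psi b)\big]+\varepsilon^2\|\psi\|_\infty^2\geq0,
\]
where $\psi$ is evaluated at $(s_o,X_o)$. By \eqref{neg}, the inequality remains true without its first term. Since $\varepsilon$ may have either sign, the coefficient of $\varepsilon$ vanishes. With $\bar\sigma(s_o,X_o):=\E[\sigma\mid s_o,X_o]$ and $H$ as in $(\mathcal T)$, this reads
\[
\int_\R\int_\cO\bar\sigma(s,X)H(X)\,\partial_s(\psi K_s)\,dX\,ds=0.
\]
The product $\psi K_s$ is an arbitrary test function. So $\bar\sigma H$ does not depend on $s$, and $\bar\sigma=\bar\sigma(X_o)$ almost surely.

\textbf{Step 2.} We prove that $\bar\sigma(X_o)\geq0$ almost surely.

Otherwise there is $\theta\in(0,\lambda_*)$ such that $\theta e^{-\bar\sigma(X_o)}>\lambda_*$ with positive probability. The function $s\mapsto\exp(\theta e^s)$ is convex, and $\E[s_o'\mid s_o,X_o]=s_o-\bar\sigma(X_o)$. Hence, by Jensen's inequality,
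\[
\E\exp(\theta t_o')\geq\int_\cO H(X)\int_\R\exp\big(\theta e^{-\bar\sigma(X)}t\big)K_s(X)\,ds\,dX.
\]
The left-hand side is finite by \eqref{mom}. By Lemma \ref{lemK}(2), the inner integral on the right is infinite whenever $\theta e^{-\bar\sigma(X)}>\lambda_*$. This is a contradiction.

\textbf{Step 3.} We prove that $\sigma=0$.

Exchanging the roles of the two fields in Steps 1 and 2, we also get $\E[\sigma\mid s_o',X_o']\leq0$. The two conditional expectations have opposite signs and the same mean, so both vanish. Therefore
\[
\E\sigma^2=\E[\sigma s_o]-\E[\sigma s_o']=0.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{th1}--\ref{th3}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $(\kappa,s,x)$ and $(\tilde\kappa,\tilde s,\tilde x)$ be the fields given by Proposition \ref{propG} for the two solutions, taken independent of each other. Put $\omega:=(\kappa,\tilde\kappa)$. By independence, $(\omega,s,x)$ and $(\omega,\tilde s,\tilde x)$ are Gibbs fields. By Proposition \ref{propT}, they have the same law.

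Fix $k,l$. The event $\omega_o=(k,l)$ has positive probability. Comparing the laws of $X_o$ and $\tilde X_o$ on this event by means of \eqref{edge}, we find a constant $c_{kl}>0$ such that
\[
f^1_k(x)f^2_k(y)=c_{kl}\,\tilde f^1_l(x)\tilde f^2_l(y)\qquad\text{for all }x,y\in\Omega.
\]
So $f^i_k$ is a constant multiple of $\tilde f^i_l$ for $i=1,2$. The Green representation formula now shows that $u_k/\tilde u_l$ and $v_k/\tilde v_l$ are constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{th3} with $m=1$, $\lambda=0$, $d_1=q+1$ and $d_2=p+1$. Two solutions then satisfy $\tilde u=c_1u$ and $\tilde v=c_2v$. The equations give $c_1=c_2^p$ and $c_2=c_1^q$, so $c_1=c_2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $u$ solves \eqref{grad}, then $(u,u)$ solves \eqref{ham} with $F_1=F_2=F$. By Theorem \ref{th3}, $u=c'u_1$ for some $c'\in(0,\infty)^m$. Then $-\Delta u_1+\lambda u_1=\partial_1F(c')u_1^p$ with $\partial_1F(c')>0$. So a positive multiple $w$ of $u_1$ solves $-\Delta w+\lambda w=w^p$. Writing $u=cw$ in \eqref{grad}, we get $\nabla F(c)=c$. By Theorem \ref{th3} with $m=1$, any other positive solution of the scalar problem is a multiple of $w$, and hence equals $w$ because $p>1$.
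\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For odd $p$, system \eqref{sys} is \eqref{grad} with $\lambda=0$ and
\[
F(u)=\frac1{p+1}\Big(\mu_1u_1^{p+1}+\mu_2u_2^{p+1}+2\beta(u_1u_2)^{\frac{p+1}2}\Big)\in\mathcal P_{p+1}.
\]
The equation $\nabla F(k,l)=(k,l)$ is \eqref{alg}, so the first assertion follows from Theorem \ref{th2}.

It remains to count the positive solutions of \eqref{alg}. Put $\alpha:=\frac{p-1}2$ and $k/l=e^\theta$. By homogeneity, the solutions are in one-to-one correspondence with the real zeros of
\[
\phi(\theta):=\mu_1e^{\alpha\theta}-\mu_2e^{-\alpha\theta}-2\beta\sinh\theta.
\]
If $p=3$, then $\phi=(\mu_1-\beta)e^\theta-(\mu_2-\beta)e^{-\theta}$, which gives (1).

Let $p\geq5$, so that $\alpha\geq2$. Then $\phi(\theta)\to\pm\infty$ as $\theta\to\pm\infty$, so $\phi$ has a zero. Being a combination of four real exponentials, it has at most three. If $\beta\leq\alpha\mu_2$, then
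\[
\phi'(\theta)\geq2\alpha\mu_2\cosh(\alpha\theta)-2\beta\cosh\theta>0\qquad\text{for }\theta\neq0,
\]
so the zero is unique. If $\mu_1=\mu_2$ and $\beta>\alpha\mu_2$, then $\phi$ is odd and $\phi'(0)<0$, so there are exactly three zeros.
\end{proof}

\end{document}
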